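\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\let\C\relax
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\Sp}{{\text{\rm Spin}(7)}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Mm}{{\mathcal M}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
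\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\om}{\omega}
\renewcommand{\i}{{\sqrt{-1}}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A dichotomy for the real Fourier--Mukai transform]{A dichotomy for the real Fourier--Mukai transform of Cayley cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai and Yamamoto proved that a graphical cycle in a Cayley torus fibration is a Cayley cycle exactly when its real Fourier--Mukai transform satisfies two equations. They took these equations as the definition of a deformed Donaldson--Thomas (dDT) connection on a ${\rm Spin}(7)$-manifold. The second equation was known to follow from the first when the curvature satisfies $*F^4/24\neq1$ at every point.

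In this paper, we show that one such point is enough, and we describe the remaining solutions of the first equation. Over a connected base, a cycle whose transform solves the first equation is a Cayley cycle or has only Lagrangian tangent planes. A similar dichotomy holds on every connected ${\rm Spin}(7)$-manifold. On a compact one, the first equation alone defines dDT connections unless $2\pi^4c_1(L)^4/3$ equals the volume.

The main tool is a Rad\'o type theorem for the zero set of an arbitrary differential polynomial. Examples show that the dichotomy on manifolds fails for curvatures of finite differentiability and for non-analytic structures.
\end{abstract}

\keywords{mirror symmetry, deformed Donaldson--Thomas, Cayley submanifold, unique continuation}
\subjclass[2020]{Primary: 53C07, Secondary: 53C38, 53D37, 35B60}
\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry is expected to exchange calibrated cycles in a torus fibration with special connections on the dual fibration. Leung, Yau and Zaslow \cite{LYZ} realized this exchange for special Lagrangian sections by the real Fourier--Mukai transform, and Lee and Leung \cite{LL} carried it over to $G_2$- and $\Sp$-geometry.

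The precise statement for $\Sp$ is due to Kawai and Yamamoto \cite[Theorems 1.1 and 1.2]{KY}. Let $S$ be the graph of a map $f:B\to T^4$, where $B\subset\R^4$ is open, and let $\n^B$ be a Hermitian connection of the trivial line bundle over $B\cong S$. The pair $(S,\n^B)$ is a \emph{Cayley cycle} if $S$ is Cayley for some orientation and the curvature $F^B_\n$ is anti-self-dual for this orientation and the induced metric. They proved that this happens if and only if the transform $\n$ of the pair satisfies
\begin{align}
\pi^2_7\left(F_\n+\frac16*F_\n^3\right)&=0, \label{eq:first}\\
\pi^4_7\left(F_\n^2\right)&=0. \label{eq:second}
\end{align}
A solution of both equations on a manifold with a $\Sp$-structure is called a \emph{$\Sp$-dDT connection}.

These are fourteen equations for seven unknowns modulo gauge, so one asks when \eqref{eq:second} can be dropped. Harvey and Lawson \cite[Chapter IV, Theorem 2.20]{HL} showed that it can be dropped for graphs if $\det df$ is never $1$, and gave counterexamples without this assumption \cite[p.~132]{HL}. Kawai and Yamamoto \cite[Proposition 3.3]{KYSpin7} showed that it can be dropped for connections if $*F_\n^4/24$ is never $1$; see also \cite[Remark 2.2]{Fowdar}. Both results are pointwise. They leave open whether a solution of \eqref{eq:first} can be dDT with $*F_\n^4/24\neq1$ in one region and violate \eqref{eq:second} in another.

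We show that this cannot happen, and we obtain a description of all solutions of \eqref{eq:first}. Below, $\Kk\subset\Lambda^2_7T^*X$ is the rank three bundle of forms for which the base and the fiber are orthogonal. Its nonzero elements are multiples of K\"ahler forms.

\begin{theorem}[Theorem \ref{thm:FM}]\label{thm:FM-1}
Let $B\subset\R^4$ be a connected open set. Equip $X=B\times T^4$ with the standard $\Sp$-structure, or with any semi-flat one in the sense of Definition \ref{def:semiflat}. Let $S$ be the graph of a smooth map $f:B\to T^4$, and let $\n$ be the real Fourier--Mukai transform of $(S,\n^B)$. Then $\n$ satisfies \eqref{eq:first} if and only if at least one of the following holds.
\begin{enumerate}
\item The pair $(S,\n^B)$ is a Cayley cycle.
\item At every $p\in S$, the plane $T_pS$ is Lagrangian for some nonzero element of $\Kk_p$, and $F^B_\n\wedge\Theta|_{T_pS}=0$ for all $\Theta\in\Kk_p$.
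\end{enumerate}
In case {\rm(2)} we have $\det df\equiv1$. Thus, if $\det df\neq1$ at a single point, then $(S,\n^B)$ is a Cayley cycle if and only if \eqref{eq:first} holds.
\end{theorem}

We deduce this from a statement that needs no fibration. Let $\Jj_p$ be the six-sphere of complex structures on $T_pX$ whose K\"ahler forms lie in $\Lambda^2_7T^*_pX$.

\begin{theorem}[Theorem \ref{thm:dich}]\label{thm:dich-1}
Let $X^8$ be a connected manifold with a real analytic $\Sp$-structure, for example a torsion-free one. A smooth Hermitian connection $\n$ of a line bundle $L\to X$ satisfies \eqref{eq:first} if and only if at least one of the following holds.
\begin{enumerate}
\item $\n$ is a $\Sp$-dDT connection.
\item At every $p\in X$ there is $J\in\Jj_p$ with $\big(J\circ(-\i F_\n)^\sharp\big)^2=-1$.
\end{enumerate}
In case {\rm(2)} we have $*F_\n^4/24\equiv1$.
\end{theorem}

Condition (2) is the pointwise condition of Kapustin and Orlov \cite{KO} for a space-filling coisotropic brane. On a compact manifold, it is excluded by a characteristic number.

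\begin{corollary}[Corollary \ref{cor:compact}]\label{cor:compact-1}
Suppose in addition that $X$ is compact and that
\begin{equation}\label{eq:top}
\frac23\pi^4\,c_1(L)^4\cdot[X]\neq{\rm Vol}(X).
\end{equation}
Then every solution of \eqref{eq:first} on $L$ is a $\Sp$-dDT connection.
\end{corollary}

For given $L$ and $\Sp$-structure $\Phi$, condition \eqref{eq:top} fails for at most one of the rescalings $t^4\Phi$, $t>0$.

The assumptions are sharp in the following sense. On a flat torus, every line bundle that violates \eqref{eq:top} and carries a solution of \eqref{eq:first} also carries one that is not dDT (Proposition \ref{prop:torus}). Theorem \ref{thm:dich-1} is false for smooth non-analytic structures, and for each finite $k$ it is false for curvatures of class $C^k$. For $k=1$ it is false even on open subsets of flat $\R^8$ (Proposition \ref{prop:reg}). Two questions remain open. We do not know whether \eqref{eq:top} can be omitted when the holonomy is exactly $\Sp$; a counterexample would give a symplectic form on such a manifold. Nor do we know whether Theorem \ref{thm:FM-1} holds for maps $f$ of finite differentiability.

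The difficulty is that \eqref{eq:first} is not elliptic at solutions with $*F_\n^4/24=1$. Solutions of type (2) need not be real analytic, and no elliptic equation for the function $*F_\n^4/24-1$ is at hand. We use a Noetherian argument to place this function in a finite family of functions that does satisfy an elliptic system near a generic point of the interface. This gives a general removability theorem, Theorem \ref{thm:Rado}.

The paper is arranged as follows. Section \ref{sec:FM} recalls the transform, and Section \ref{sec:basic} contains the linear algebra. The removability theorem is proved in Section \ref{sec:Rado}. Theorems \ref{thm:dich-1} and \ref{thm:FM-1} are proved in Sections \ref{sec:dich} and \ref{sec:Cayley}, and the examples are given in Section \ref{sec:sharp}. Appendix \ref{app:notation} lists the notation.

\section{The real Fourier--Mukai transform}\label{sec:FM}

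In this section, we fix conventions, which follow \cite{KY}. Let $(x^0,\dots,x^3)$ and $(y^4,\dots,y^7)$ be coordinates on $B$ and $T^4$. The standard $\Sp$-structure on $X=B\times T^4$ is
\begin{equation}\label{eq:Phi}
\Phi=dx^{0123}+dy^{4567}+\sum_{i=1}^3\tau_i\wedge\om_i,
\end{equation}
where
\[
\begin{aligned}
\tau_1&=dx^{01}+dx^{23},&\tau_2&=dx^{02}+dx^{31},&\tau_3&=dx^{03}+dx^{12},\\
\om_1&=dy^{45}+dy^{67},&\om_2&=dy^{46}+dy^{75},&\om_3&=-dy^{47}-dy^{56}.
\end{aligned}
\]
We have $\Lambda^2_7=\Kk\oplus\Kk'$, where $\Kk$ is spanned by the forms $\Theta_i=\tau_i+\om_i$ and $\Kk'$ consists of combinations of the $dx^j\wedge dy^a$.

\begin{definition}\label{def:semiflat}
A $\Sp$-structure on $B\times T^4$ is \emph{semi-flat} if it is real analytic and $T^4$-invariant, and the fibers $\{x\}\times T^4$ are Cayley and orthogonal to the slices $B\times\{y\}$.
\end{definition}

See \cite[Section 5.3]{Don} for torsion-free structures with Cayley torus fibers. For a semi-flat structure, the fiber metric identifies the tangent spaces of $T^4$ and of the dual torus $(T^4)^*$. This carries the structure to a real analytic $\Sp$-structure on $X^*=B\times(T^4)^*$. We write $y^a$ also for the dual coordinates.

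Let $f:B\to T^4$ be smooth with graph $S$, and let $\n^B=d+\i\sum A^jdx^j$. The \emph{real Fourier--Mukai transform} of $(S,\n^B)$ is the connection $\n=\n^B+\i\sum f^ady^a$ over $X^*$. Its curvature is given by
\begin{equation}\label{eq:curv}
-\i F_\n=F^B+F^S,\qquad F^B=-\i F^B_\n,\qquad F^S=\sum_{a=4}^7df^a\wedge dy^a.
\end{equation}

Since $\Sp$ acts transitively on Cayley planes, linear changes of the $x$ and of the $y$ coordinates bring a semi-flat structure to the form \eqref{eq:Phi} over any given point of $B$. The dual change does the same on $X^*$ and preserves \eqref{eq:curv}. Hence pointwise statements need only be checked for \eqref{eq:Phi}. We compute $\det df$ in such coordinates, so that
\begin{equation}\label{eq:det}
\frac{*F_\n^4}{24}=\frac{*(F^S)^4}{24}=\det df.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{KY}}]\label{thm:KY}
The pair $(S,\n^B)$ is a Cayley cycle if and only if $\n$ satisfies \eqref{eq:first} and \eqref{eq:second}.
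\end{theorem}

This is stated in \cite{KY} for the standard structure. Applied to affine $f$ and constant $F^B$, it becomes a pointwise statement, so it holds for every semi-flat structure.

\section{Basics on ${\rm Spin}(7)$-geometry}\label{sec:basic}

In this section, we study \eqref{eq:first} and \eqref{eq:second} at a point.

\subsection{Forms and spinors}

Let $W=\R^8$ with the form \eqref{eq:Phi}, and write $e^0,\dots,e^7$ for $dx^0,\dots,dy^7$. We identify vectors and covectors by the metric. For a 2-form $F$, define $F^\sharp$ by $\la F^\sharp u,v\ra=F(u,v)$. With
\[
\varphi=i(e_0)\Phi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},
\]
we have
\begin{equation}\label{eq:L2}
\begin{aligned}
\Lambda^2_7&={\rm span}\{\,e^{0\mu}+i(e_\mu)\varphi\mid1\le\mu\le7\,\},\\
\Lambda^2_{21}&=\{\,\beta\mid *\beta=-\Phi\wedge\beta\,\}\cong\mathfrak{spin}(7).
\end{aligned}
\end{equation}
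The set $\Jj=\{\,\om^\sharp\mid\om\in\Lambda^2_7,\ |\om|=2\,\}$ consists of orthogonal complex structures.

The following facts are standard; see \cite[Chapter IV, \S10]{LM}. Let forms act on spinors by Clifford multiplication, with $e_j^2=-1$. Let $\SSS\cong\R^8$ be the half-spin representation on which $e_0\cdots e_7=1$. There is a unit spinor $\eta\in\SSS$ whose stabilizer in ${\rm Spin}(8)$ maps isomorphically onto $\Sp\subset{\rm SO}(W)$. Clifford multiplication identifies $\Lambda^2$ with $\mathfrak{so}(\SSS)$ and maps $\Lambda^4$ onto the traceless symmetric endomorphisms of $\SSS$. Since $\SSS=\R\eta\oplus\eta^\perp$ with $\eta^\perp$ irreducible, forms $\alpha_k$ of degree $k$ satisfy
\begin{equation}\label{eq:spinor}
\begin{gathered}
\alpha_2\cdot\eta=0\iff\pi^2_7(\alpha_2)=0,\qquad
\alpha_4\cdot\eta\in\R\eta\iff\pi^4_7(\alpha_4)=0,\\
\alpha_6\cdot\eta=-(*\alpha_6)\cdot\eta.
\end{gathered}
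\end{equation}
Moreover, $\Lambda^2_7$ is the orthogonal complement of the annihilator of $\eta$ in $\mathfrak{so}(\SSS)$. So a nonzero $\om\in\Lambda^2_7$ acts as an infinitesimal rotation of the plane $\Pi_\om={\rm span}\{\eta,\om\cdot\eta\}$ and as zero on $\Pi_\om^\perp$. Every plane containing $\eta$ is of this form.

\subsection{The Cayley transform of a 2-form}

For a real 2-form $F$, set
\[
\Ff^1(F)=\pi^2_7\left(F-\frac16*F^3\right),\qquad\Ff^2(F)=\pi^4_7(F^2),\qquad\Pf(F)=\frac{*F^4}{24}.
\]
For $F=-\i F_\n$, the equations \eqref{eq:first} and \eqref{eq:second} read $\Ff^1(F)=0$ and $\Ff^2(F)=0$, and $\Pf(F)=*F_\n^4/24$. We call $F$ \emph{dDT} if both equations hold.

Choose an oriented orthonormal basis $\{u_j\}$ with $F=\sum_{j=0}^3\lambda_ju_{2j}\wedge u_{2j+1}$, and write $\lambda_j=\tan\theta_j$ with $|\theta_j|<\pi/2$. Then $\Pf(F)=\lambda_0\lambda_1\lambda_2\lambda_3$. Define
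\[
\gamma=\prod_{j=0}^3(\cos\theta_j+\sin\theta_j\,u_{2j}u_{2j+1})\in{\rm Spin}(8).
\]
Expanding the product, we get
\begin{equation}\label{eq:gamma}
\gamma^{\pm1}=\frac1{\sqrt{\det(1+F^\sharp)}}\left(1\pm F+\frac{F^2}2\pm\frac{F^3}6+\frac{F^4}{24}\right),
\end{equation}
where the powers are exterior powers. The image of $\gamma$ in ${\rm SO}(W)$ rotates the $j$-th plane by $2\theta_j$, so it is the Cayley transform
\[
C=(1+F^\sharp)(1-F^\sharp)^{-1}.
\]
This way of encoding $F$ comes from the $\kappa$-symmetry of D-branes; see \cite{BKOP,MMMS,GW}. Let $\SSS_\pm=\ker(\gamma\mp1)\subset\SSS$.

\begin{lemma}\label{lem:gamma}
We have $\Ff^1(F)=0$ if and only if $\gamma^2\eta=\eta$. The form $F$ is dDT if and only if $\gamma\eta=\pm\eta$, that is, $C\in\Sp$.
\end{lemma}

\begin{proof}
By \eqref{eq:spinor} and \eqref{eq:gamma}, $\Ff^1(F)=0$ means $(\gamma-\gamma^{-1})\eta=0$, and $\Ff^2(F)=0$ means $(\gamma+\gamma^{-1})\eta\in\R\eta$.
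\end{proof}

The last assertion of the next lemma is \cite[Proposition 3.3]{KYSpin7}.

\begin{lemma}\label{lem:Pf}
Suppose that $\Ff^1(F)=0$. Then $\Pf(F)=1$ if and only if both $\SSS_+$ and $\SSS_-$ are nonzero. If $\Pf(F)\neq1$, then $F$ is dDT.
\end{lemma}

\begin{proof}
The eigenvalues of $\gamma$ on $\SSS\otimes\C$ are $\exp(\i\sum\epsilon_j\theta_j)$, where $\epsilon_j=\pm1$ and $\prod\epsilon_j=1$. One of them is $\pm1$, since $\gamma^2\eta=\eta$. After changing an even number of signs in the basis, we may assume that $\vartheta=\sum\theta_j\in\pi\Z$. The eigenvalues are then $e^{\i\vartheta}$, counted twice, and $e^{\i\vartheta}e^{\pm2\i(\theta_0+\theta_j)}$ for $j=1,2,3$. So both $1$ and $-1$ occur if and only if $\lambda_0\lambda_j=1$ for some $j\geq1$.

Let $\sigma_k$ be the elementary symmetric polynomials in $\lambda_0,\dots,\lambda_3$. Then
\[
\prod_{j=1}^3(1-\lambda_0\lambda_j)=(1+\lambda_0^2)(1-\sigma_4)+\lambda_0(\sigma_3-\sigma_1).
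\]
Since $\sin\vartheta=0$ gives $\sigma_1=\sigma_3$, the first assertion follows. Finally, $\eta\pm\gamma\eta\in\SSS_\pm$. If $\Pf(F)\neq1$, one of these two vectors vanishes, and Lemma \ref{lem:gamma} applies.
\end{proof}

\begin{lemma}\label{lem:coiso}
The following conditions are equivalent.
\begin{enumerate}
\item $\Ff^1(F)=0$ and $\Pf(F)=1$.
\item $CJ=-JC$ for some $J\in\Jj$.
\item $(JF^\sharp)^2=-1$ for some $J\in\Jj$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $(1-F^\sharp)(CJ+JC)(1-F^\sharp)=2(J-F^\sharp JF^\sharp)$ shows that (2) and (3) are equivalent. For $J=\om^\sharp$, the equation in (2) says that $\gamma\om\gamma^{-1}=-\om$. This holds exactly when $\gamma$ preserves $\Pi_\om$ and acts on it as a reflection. In that case $\gamma^2\eta=\eta$ and $\SSS_\pm\neq0$, which gives (1).

Conversely, assume (1). By Lemma \ref{lem:Pf}, we can choose unit vectors
\begin{equation}\label{eq:zeta}
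\zeta_\pm\in\SSS_\pm\quad\mbox{with}\quad\eta\pm\gamma\eta\in\R\zeta_\pm.
\end{equation}
Their span contains $\eta$, so it is some $\Pi_\om$, and $\gamma$ acts on it as a reflection.
\end{proof}

Part (1) of the next lemma is a form of the linearization found in \cite[Appendix A]{KYSpin7}.

\begin{lemma}\label{lem:tangent}
\begin{enumerate}
\item If $F_t$ is a smooth path of dDT forms and $A=(1-F_t^\sharp)^{-1}$, then $A^*\dot F_t\in\Lambda^2_{21}$.
\item The difference of two distinct dDT forms is not decomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C=2A-1$, we have $C^{-1}\dot C=2\,{}^t\!A\dot F_t^\sharp A$. This lies in $\mathfrak{spin}(7)$ by Lemma \ref{lem:gamma}, which proves (1).

Suppose that $F$ and $F+\alpha$ are dDT and $\alpha\wedge\alpha=0$. Both $\Ff^1$ and $\Ff^2$ are affine on the line $F+t\alpha$, so the whole line is dDT. Then $\beta=A^*\alpha$ lies in $\Lambda^2_{21}$, and $|\beta|^2\vol=-\beta\wedge\beta\wedge\Phi=0$. Hence $\alpha=0$.
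\end{proof}

\section{A Rad\'o type theorem for differential polynomials}\label{sec:Rado}

In this section, we prove the analytic result on which the paper rests. It does not involve $\Sp$-geometry.

Let $U\subset\R^n$ be a connected open set. A \emph{differential polynomial} is a polynomial in variables $w^c_\alpha$, where $1\le c\le m$ and $\alpha$ is a multi-index, whose coefficients are real analytic functions on $U$. Its \emph{order} is the largest $|\alpha|$ that occurs. For $v\in C^\infty(U,\R^m)$, let $Q[v]$ be the function obtained by substituting $\p^\alpha v^c$ for $w^c_\alpha$ in $Q$. The total derivatives $D_i$ satisfy $(D_iQ)[v]=\p_i(Q[v])$. We write $\ord_x$ for the order of vanishing at $x$, and call a function \emph{flat} at $x$ if this order is infinite.

\begin{theorem}\label{thm:Rado}
Let $a^{ij}=a^{ji}$ and $b^c$ be differential polynomials of order at most one, and set
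\[
E^c=\sum_{i,j}a^{ij}D_iD_jw^c-b^c\qquad(1\le c\le m).
\]
Let $P$ be any differential polynomial. Suppose that $v\in C^\infty(U,\R^m)$, that $(a^{ij}[v])$ is positive definite on $U$, and that all $E^c[v]$ vanish wherever $P[v]\neq0$. Then either $P[v]\equiv0$, or $P[v]$ is nowhere flat and all $E^c[v]$ vanish on $U$.
\end{theorem}

\begin{remark}
Rad\'o \cite{Rado} proved that a continuous function which is holomorphic off its zero set is holomorphic. Versions for harmonic functions and for scalar quasilinear equations are given in \cite{Kral,JL}. These results remove a level set of $v$ itself and need little regularity. Here $v$ must be smooth, but $P$ is arbitrary. The finite generation of symbols in Step 3 below is the mechanism familiar from the Cartan--Kuranishi prolongation theorem.

We use two results from elliptic theory. By Morrey \cite{Morrey}, smooth solutions of real analytic elliptic systems are real analytic. By Aronszajn \cite{Aro}, if a smooth vector-valued function $u$ satisfies $|\sum a^{ij}\p_i\p_ju|\le{\rm const}\cdot(|u|+|du|)$ with $(a^{ij})$ smooth and positive definite, and $u$ is flat at a point, then $u$ vanishes near that point.
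\end{remark}

\begin{proof}
Let $U_0$ be the open set on which $P[v]$ is not flat. The set $\{P[v]\neq0\}$ is dense in $U_0$, so $E^c[v]=0$ on $U_0$. We must show that $U_0$ is empty or equal to $U$. Suppose not. Then $K=U\cap\p U_0$ is nonempty.

\medskip\noindent\emph{Step 1. A generic point of $K$.}
Let $\Aa$ be the smallest ring that contains $\mathbb Q$ and the coefficients of $P,a^{ij},b^c$ and is closed under differentiation. It is a countable integral domain. Let $\Bbbk$ be its fraction field, and set $R=\Aa[w^c_\alpha]$, which is also countable.

For $Q\in R$ and $0\le N\le\infty$, the set $\{x\in K\mid\ord_xQ[v]\ge N\}$ is closed in $K$, so its relative boundary is nowhere dense in $K$. By Baire's theorem, some $p\in K$ lies in none of these boundaries. Thus, for each $Q\in R$, the number $\ord_xQ[v]$ is constant for $x\in K$ near $p$. Set
\[
I=\{\,Q\in R\mid\ord_pQ[v]=\infty\,\}.
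\]
This is the kernel of a homomorphism to a formal power series ring, so it is a prime ideal. It is stable under the $D_i$, and it contains $P$ and the $E^c$. By analyticity, $I\cap\Aa=0$.

We claim that there is a smooth germ $h$ at $p$, equal to $1$ or with $dh_p\neq0$, that has the following properties.
\begin{enumerate}
\item[(a)] If $Q\notin I$ and $N=\ord_pQ[v]$, then $Q[v]/h^N$ is smooth and nonzero at $p$.
\item[(b)] If $Q\in I$, then for every $N$ the germ $Q[v]/h^N$ is smooth and flat along $K$.
\end{enumerate}
If $\ord_pQ[v]$ takes only the values $0$ and $\infty$, take $h=1$. Otherwise, by differentiating, we find $Q_0\in R$ such that $h=Q_0[v]$ has order one at $p$. Then $h$ vanishes on $K$ near $p$. Take a small cube around $p$ in coordinates of which $h$ is one. Its halves $\{h>0\}$ and $\{h<0\}$ do not meet $K$, so each is contained in $U_0$ or disjoint from it. At least one is contained in $U_0$. If both were, then $v$ would solve the elliptic system on the whole cube and be analytic there. Then $P[v]$, being flat at $p$, would vanish on the cube, which is absurd. So exactly one half lies in $U_0$, and $K=\{h=0\}$ near $p$. Now (a) and (b) follow from the choice of $p$ and Taylor's formula.

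Let $R_I$ be the localization of $R$ at $I$, with maximal ideal $\fm$ and residue field $\LL$. It contains $\Bbbk$. We denote residue classes by a bar. The $D_i$ act on $R_I$ and on $\LL$. By (a), each $T\in R_I$ defines a germ $T[v]$, which is a smooth germ divided by a power of $h$. Set
\[
\Bb=\{\,T\in R_I\mid T[v]\mbox{ extends smoothly near }p\,\}.
\]
This ring contains $R$ and is stable under the $D_i$. By (b), it contains $\fm$, and $T[v]$ is flat along $K$ for $T\in\fm$. By (a), $\Oo=\Bb/\fm$ is the valuation ring of the valuation $\LL^\times\to\Z$ induced by $\ord_p$. So $\Oo$ is a field or a discrete valuation ring. In particular, it is Noetherian.

\medskip\noindent\emph{Step 2. Linearization.}
Let $\xi=(\xi_1,\dots,\xi_n)$ be indeterminates and let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\LL[\xi]^m$. For $T\in\fm$, set
\[
\ell(T)=\sum_{c,\alpha}\overline{\left(\frac{\p T}{\p w^c_\alpha}\right)}\,\xi^\alpha\epsilon_c\in\LL[\xi]^m.
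\]
For $Z\in R_I$, we have
\begin{equation}\label{eq:ell}
\ell(ZT)=\bar Z\,\ell(T),\qquad\ell(D_iT)=\xi_i\,\ell(T)+D_i\ell(T),
\end{equation}
where the last $D_i$ acts on the coefficients. Let $\fa_k$ be the ideal of $R_I$ generated by the elements of $I$ of order at most $k$. It is finitely generated, because $\Bbbk[w^c_\alpha:|\alpha|\le k]$ is Noetherian, and $D_i\fa_k\subset\fa_{k+1}$. We claim that
\begin{equation}\label{eq:conormal}
\ker(\ell|_{\fa_k})=\fm\fa_k,\qquad\ell(\fa_k)=\{\,\ell(T)\mid T\in\fm,\ \deg\ell(T)\le k\,\}.
\end{equation}

Let $R_k$ be the localization of $\Bbbk[w^c_\alpha:|\alpha|\le k]$ at the prime induced by $I$. Let $\fm_k$ be its maximal ideal and $\LL_k\subset\LL$ its residue field. In characteristic zero all field extensions are separable. Hence the sequence of K\"ahler differentials
\[
0\to\fm_k/\fm_k^2\to\Omega_{R_k/\Bbbk}\otimes\LL_k\to\Omega_{\LL_k/\Bbbk}\to0
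\]
is exact, and $\Omega_{\LL_k/\Bbbk}\otimes\LL\to\Omega_{\LL/\Bbbk}$ is injective \cite[Theorems 25.1, 25.2 and 26.9]{Mat}. Identifying $dw^c_\alpha$ with $\xi^\alpha\epsilon_c$, we get an exact sequence
\[
0\to(\fm_k/\fm_k^2)\otimes_{\LL_k}\LL\to\LL[\xi]^m_{\deg\le k}\to\Omega_{\LL/\Bbbk}.
\]
Its first map is the surjection onto $\fa_k/\fm\fa_k$ followed by $\ell$. Its second map sends $\ell(T)$ to $d\bar T=0$ for every $T\in\fm$ with $\deg\ell(T)\le k$. This proves \eqref{eq:conormal}.

\medskip\noindent\emph{Step 3. Finite generation.}
Define the $\Bb$-modules
\[
\Mm_k=\{\,T\in\fa_k\mid\ell(T)\in\Oo[\xi]^m\,\}.
\]
They contain the elements of $I$ of order at most $k$, and $D_i\Mm_k\subset\Mm_{k+1}$ by \eqref{eq:ell}. Since $\Oo$ is Noetherian, $\ell(\Mm_k)$ is a finitely generated $\Oo$-module. We have the following criterion.
\begin{enumerate}
\item[(c)] If $T_1,\dots,T_r\in\Mm_k$ and the $\ell(T_s)$ generate $\ell(\Mm_k)$ over $\Oo$, then the $T_s$ generate $\Mm_k$ over $\Bb$.
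\end{enumerate}
Indeed, the $\ell(T_s)$ span $\ell(\fa_k)$ over $\LL$. By \eqref{eq:conormal} and Nakayama's lemma, the $T_s$ generate the ideal $\fa_k$. Any $T\in\Mm_k$ differs from a $\Bb$-combination of the $T_s$ by an element of $\ker(\ell|_{\fa_k})=\sum_s\fm T_s$. Since $\fm\subset\Bb$, this proves (c).

By \eqref{eq:ell}, the degree $k$ parts of the elements of $\ell(\Mm_k)$, for all $k$, form a graded $\Oo[\xi]$-submodule of $\Oo[\xi]^m$. By Hilbert's basis theorem, it is generated in degrees at most $k$ for some $k$. Fix such a $k\geq2$ that is at least the order of $P$, and fix $T_1,\dots,T_r$ as in (c). Then
\begin{equation}\label{eq:gen}
P\in\sum_s\Bb\,T_s,\qquad\Mm_{k+1}=\sum_s\Bb\,T_s+\sum_{s,i}\Bb\,D_iT_s.
\end{equation}
The first statement holds because $P\in\Mm_k$. For the second, let $T\in\Mm_{k+1}$. The degree $k+1$ part of $\ell(T)$ is an $\Oo$-combination of those of the $\ell(D_iT_s)$. After subtracting this combination, we are left with an element of $\ell(\Mm_k)$, by \eqref{eq:conormal}. So (c) applies to $\Mm_{k+1}$.

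\medskip\noindent\emph{Step 4. An elliptic system.}
Set $\Delta=\sum a^{ij}D_iD_j$. If $Q\in I$ has order at most $k$, then
\[
\Delta Q-\sum_c\sum_{|\alpha|=k}\frac{\p Q}{\p w^c_\alpha}\,D^\alpha E^c
\]
lies in $I$ and has order at most $k+1$, because the terms of order $k+2$ cancel. Write $T_s=\sum_\mu Z_\mu Q_\mu$ with such $Q_\mu$ and with $Z_\mu\in R_I$. The Leibniz rule gives
\begin{equation}\label{eq:Delta}
\Delta T_s=T_s'+\sum_c\sum_{|\alpha|=k}Z^c_\alpha\,D^\alpha E^c,\qquad T'_s\in\fa_{k+1},\quad Z^c_\alpha=\sum_\mu Z_\mu\frac{\p Q_\mu}{\p w^c_\alpha}.
\end{equation}
The class of $Z^c_\alpha$ is a coefficient of $\ell(T_s)$, so $Z^c_\alpha\in\Bb$. Applying $\ell$ to \eqref{eq:Delta} and using \eqref{eq:ell}, we see that $T_s'\in\Mm_{k+1}$.

Set $u=(T_1[v],\dots,T_r[v])$. It is smooth near $p$ and flat along $K$. By \eqref{eq:gen} and \eqref{eq:Delta}, there are matrices $c_0,\dots,c_n$, smooth in a full neighborhood of $p$, such that
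\[
\sum_{i,j}a^{ij}[v]\,\p_i\p_ju=c_0u+\sum_ic_i\,\p_iu\qquad\mbox{on }U_0\mbox{ near }p.
\]
Let $\tilde u$ be equal to $u$ on $U_0$ and to $0$ elsewhere. Since $u$ is flat along $K$, the function $\tilde u$ is smooth and all its derivatives vanish off $U_0$. So it solves the same system in a full neighborhood of $p$, and it is flat at $p$. By Aronszajn's theorem, $\tilde u=0$ near $p$. By \eqref{eq:gen}, $P[v]=0$ on $U_0$ near $p$. This contradicts $p\in\p U_0$ and the definition of $U_0$.
\end{proof}

\section{The first equation on manifolds with a ${\rm Spin}(7)$-structure}\label{sec:dich}

In this section, we prove Theorem \ref{thm:dich-1} and its corollary.

\begin{theorem}\label{thm:dich}
Let $X^8$ be a connected manifold with a real analytic $\Sp$-structure $\Phi$, and let $F$ be a smooth closed real 2-form. Then $\Ff^1(F)=0$ if and only if at least one of the following holds.
\begin{enumerate}
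\item $F$ is dDT at every point.
\item At every $p\in X$ there is $J\in\Jj_p$ with $(JF^\sharp)^2=-1$.
\end{enumerate}
In case {\rm(2)} we have $\Pf(F)\equiv1$.
\end{theorem}

\begin{remark}
A torsion-free $\Sp$-structure is parallel for a Ricci-flat metric, so it is real analytic in harmonic coordinates \cite{DK}. The two cases are not exclusive: Fowdar \cite{Fowdar} constructed $\Sp$-dDT connections with $*F_\n^4=24$.
\end{remark}

We first show that the dDT condition implies a system of the type in Theorem \ref{thm:Rado}. In the torsion-free case, equation \eqref{eq:div} below corresponds to the minimality of dDT connections proved in \cite{KYvol}.

\begin{lemma}\label{lem:elliptic}
Every point has a connected analytic chart with an analytic coframe $\{e^j\}$, and differential polynomials $E^c$ as in Theorem \ref{thm:Rado}, with the following properties. For $F=\frac12\sum F_{jk}e^{jk}$ and $v=(F_{jk})_{j<k}$, the matrix $(a^{ij}[v])$ is positive definite, and $E^c[v]=0$ on every open set where $F$ is closed and dDT.
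\end{lemma}

\begin{proof}
Choose an analytic coframe in which $\Phi$ is standard, and let $\{e_j\}$ be the dual frame. For a vector $u$, set $\p_uF=\frac12\sum u(F_{jk})e^{jk}$. Call an expression \emph{of order $r$} if it is a polynomial, with analytic coefficients independent of $F$, in $\det(1-F^\sharp)^{-1}$ and the derivatives of the $F_{jk}$ up to order $r$. Note that $\det(1-F^\sharp)\geq1$.

Suppose that $F$ is closed and dDT. Since $dF=0$,
\begin{equation}\label{eq:Bianchi}
e_j(F_{kl})+e_k(F_{lj})+e_l(F_{jk})\quad\mbox{is of order }0.
\end{equation}
Let $A=(1-F^\sharp)^{-1}$ and $\beta_i=A^*(\p_{Ae_i}F)$. By Lemma \ref{lem:tangent}, $\beta_i\in\Lambda^2_{21}$. So \eqref{eq:L2} gives
\[
*\sum_ii(e_i)\beta_i=-\sum_ie^i\wedge*\beta_i=\Phi\wedge\sum_ie^i\wedge\beta_i=\Phi\wedge A^*\Big(\sum_ie^i\wedge\p_{e_i}F\Big).
\]
The right hand side is of order $0$ by \eqref{eq:Bianchi}. Let $G=A\,{}^t\!A$, which is positive definite for every $F$. Since $\sum_ii(e_i)\beta_i=A^*\big(\sum_{i,j}G^{ij}\,i(e_j)\p_{e_i}F\big)$, we find that
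\begin{equation}\label{eq:div}
\sum_{i,j}G^{ij}e_i(F_{jk})\quad\mbox{is of order }0.
\end{equation}
Apply $\sum G^{ij}e_i$ to \eqref{eq:Bianchi}. Modulo terms of order $1$, we get
\[
\sum_{i,j}G^{ij}e_ie_j(F_{kl})\equiv e_k\Big(\sum_{i,j}G^{ij}e_i(F_{jl})\Big)-e_l\Big(\sum_{i,j}G^{ij}e_i(F_{jk})\Big)\equiv0
\]
by \eqref{eq:div}. Writing this in coordinates and multiplying by a power of $\det(1-F^\sharp)$ gives the required system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
By Lemma \ref{lem:coiso}, condition (2) holds if and only if $\Ff^1(F)=0$ and $\Pf(F)\equiv1$. It remains to prove (1) when $\Ff^1(F)=0$ and $\Pf(F)\not\equiv1$.

Let $X_0\neq\emptyset$ be the set of points where $\Pf(F)-1$ is not flat. By Lemma \ref{lem:Pf}, $F$ is dDT wherever $\Pf(F)\neq1$. So Theorem \ref{thm:Rado} applies in each chart of Lemma \ref{lem:elliptic}, with $P[v]=\Pf(F)-1$. It shows that each chart is contained in $X_0$ or disjoint from it. Since $X$ is connected, $X_0=X$. Thus $\{\Pf(F)\neq1\}$ is dense, and $F$ is dDT everywhere by continuity.
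\end{proof}

\begin{corollary}\label{cor:compact}
Let $X$ be as in Theorem \ref{thm:dich} and compact, and let $L\to X$ be a Hermitian line bundle. Suppose that \eqref{eq:top} holds, or that $X$ has no symplectic form. Then every solution of \eqref{eq:first} on $L$ is a $\Sp$-dDT connection.
\end{corollary}

\begin{proof}
Otherwise $F=-\i F_\n$ satisfies $F^4/24=\vol$. Then $F$ is symplectic, and ${\rm Vol}(X)=(2\pi)^4c_1(L)^4\cdot[X]/24$.
\end{proof}

For instance, \eqref{eq:top} holds for every flat line bundle. By \cite[Theorem 1.4]{KYvol}, dDT connections of a flat line bundle over a compact connected $\Sp$-manifold are flat. The same is therefore true of all solutions of \eqref{eq:first}.

\section{The first equation for Cayley $T^4$-fibrations}\label{sec:Cayley}

In this section, we prove Theorem \ref{thm:FM-1}. We use the notation of Section \ref{sec:FM}.

\begin{theorem}\label{thm:FM}
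Let $B$ be connected, let $X=B\times T^4$ carry a semi-flat $\Sp$-structure, and let $f$ and $\n^B$ be smooth. Then $\n$ satisfies \eqref{eq:first} if and only if at least one of the following holds.
\begin{enumerate}
\item The pair $(S,\n^B)$ is a Cayley cycle.
\item At every $p\in S$, the plane $T_pS$ is Lagrangian for some nonzero element of $\Kk_p$, and $F^B\wedge\Theta|_{T_pS}=0$ for all $\Theta\in\Kk_p$.
\end{enumerate}
In case {\rm(2)} we have $\det df\equiv1$.
\end{theorem}

\begin{remark}
Take the standard structure and a flat $\n^B$. Then the theorem shows that the assumption in \cite[Chapter IV, Theorem 2.20]{HL} is needed only at one point when $f$ is smooth. Every map with $f^*\om_1=-\tau_1$ satisfies (2). Its graph is Lagrangian for $\Theta_1$ and need not be minimal, so (2) does not imply (1).
\end{remark}

We need two pointwise lemmas. The splitting in the first one is taken from the proof of \cite[Theorem 1.2]{KY}.

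\begin{lemma}\label{lem:split}
We have $\Ff^1(F^B+F^S)=0$ if and only if $\Ff^1(F^S)=0$ and $F^B\wedge(\tau_i+f^*\om_i)=0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
We have $(F^B+F^S)^3=(F^S)^3+3F^B\wedge(F^S)^2$. The form $F^S-*(F^S)^3/6$ is a combination of the $dx^j\wedge dy^a$, so it is orthogonal to $\Kk$. The form $\beta=F^B-*(F^B\wedge(F^S)^2)/2$ has no such terms, so it is orthogonal to $\Kk'$. Thus the equation splits into $\Ff^1(F^S)=0$ and $\la\beta,\Theta_i\ra=0$. Since $(F^S)^2/2=-\sum_{a<b}df^a\wedge df^b\wedge dy^{ab}$, and $\tau_i$ and $\om_i$ are self-dual on the two factors,
\[
\la\beta,\Theta_i\ra\vol=F^B\wedge(\tau_i+f^*\om_i)\wedge dy^{4567}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Lag}
At a point $p\in S$, we have $\Ff^1(F^S)=0$ and $\det df=1$ if and only if $T_pS$ is Lagrangian for some nonzero element of $\Kk$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $C$ be associated with $F=F^S$. Let $\sigma$ be $1$ on the base directions and $-1$ on the fiber directions. It anticommutes with $F^\sharp$, so $C\sigma=(1+F^\sharp)\sigma(1+F^\sharp)^{-1}$. The map $1+F^\sharp$ sends the two factors to $T_pS$ and $T_p^\perp S$. Hence $C\sigma$ is the reflection in $T_pS$.

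For $\om\in\Kk$ with $|\om|=2$, the complex structure $J=\om^\sharp$ commutes with $\sigma$. So $T_pS$ is Lagrangian for $\om$ if and only if $CJ=-JC$. By Lemma \ref{lem:coiso} and \eqref{eq:det}, this proves the ``if'' part. For the converse, we must show that $\om$ can be chosen in $\Kk$ in the proof of Lemma \ref{lem:coiso}.

The element $\nu=e_0e_1e_2e_3$ satisfies $\nu^2=1$ and covers $-\sigma\in\Sp$, so $\nu\eta=\pm\eta$. Let $\SSS'$ be the eigenspace of $\nu$ that contains $\eta$, and let $\SSS''$ be the other one. Since $\nu$ commutes with $\Kk$ and anticommutes with $\Kk'$, we have $\SSS'=\R\eta\oplus\Kk\cdot\eta$. Since $\nu\gamma\nu^{-1}=\gamma^{-1}$, the element $\nu$ preserves $\SSS_\pm$. As $\gamma\eta=\gamma^{-1}\eta$, we also have $\gamma\eta\in\SSS'$.

By the singular value decomposition, $F=\sum_j\lambda_ju_j\wedge u_j'$ for orthonormal bases $\{u_j\}$ and $\{u'_j\}$ of the two factors. The invertible element $u_0u_0'$ commutes with $\gamma$ and anticommutes with $\nu$. So it exchanges $\SSS_\pm\cap\SSS'$ and $\SSS_\pm\cap\SSS''$. Since $\SSS_\pm\neq0$ by Lemma \ref{lem:Pf}, we get $\SSS_\pm\cap\SSS'\neq0$. Hence the vectors $\zeta_\pm$ in \eqref{eq:zeta} can be chosen in $\SSS'$. Their span is then $\Pi_\om$ with $\om\in\Kk$.
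\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
Under the identification $B\cong S$, the form $\Theta_i|_S$ is $\tau_i+f^*\om_i$. By Lemmas \ref{lem:split} and \ref{lem:Lag}, condition (2) holds if and only if \eqref{eq:first} holds and $\det df\equiv1$. By Theorem \ref{thm:KY}, condition (1) implies \eqref{eq:first}.

Suppose that \eqref{eq:first} holds and $\det df\not\equiv1$. By \eqref{eq:det} and Theorem \ref{thm:dich} applied to $X^*$, the connection $\n$ is $\Sp$-dDT. Then (1) holds by Theorem \ref{thm:KY}.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

In this section, we show that the assumptions of Corollary \ref{cor:compact-1} and Theorem \ref{thm:dich-1} cannot be removed.

\begin{proposition}\label{prop:torus}
Let $X$ be a torus with a constant $\Sp$-structure. Suppose that $L$ violates \eqref{eq:top} and carries a solution of \eqref{eq:first}. Then $L$ carries a solution of \eqref{eq:first} that does not satisfy \eqref{eq:second}.
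\end{proposition}

For example, the assumptions hold if $F_\n=\i\Theta_1$ for some connection of $L$.

\begin{proof}
Let $F=-\i F_\n$ be a solution, and let $F_0$ be the constant form cohomologous to it. The average of $F^3$ is $F_0^3$, so $\Ff^1(F_0)=0$. Also $\Pf(F_0)=1$, since \eqref{eq:top} fails. If $F_0$ is not dDT, we are done.

Otherwise $\gamma\eta=\epsilon\eta$ with $\epsilon=\pm1$. By Lemma \ref{lem:Pf}, $\gamma+\epsilon$ has a nonzero kernel in $\eta^\perp$. Under a variation $\dot\gamma=\gamma b$ with $b\in\mathfrak{spin}(8)$, the variation of $(\gamma-\gamma^{-1})\eta$ is $(\gamma+\epsilon)b\eta$, and $b\eta\in\eta^\perp$. So the differential of $\Ff^1$ at $F_0$ has rank at most six.

Fix a covector $\xi\neq0$ with periods in $2\pi\Z$. The seven-dimensional space $\xi\wedge W^*$ contains some $\xi\wedge a\neq0$ in the kernel of this differential. Since $\Ff^1$ is affine on the line $F_0+t\,\xi\wedge a$, it vanishes on this line. Therefore
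\[
F_0+d\big(\sin(\xi(x))\,a\big)=F_0+\cos(\xi(x))\,\xi\wedge a
\]
gives a solution of \eqref{eq:first} on $L$. By Lemma \ref{lem:tangent} (2), it is not dDT where $\cos(\xi(x))\neq0$.
\end{proof}

\begin{proposition}\label{prop:reg}
In each of the following cases, there are $\varepsilon>0$, a $\Sp$-structure $\Phi$ on $\{|t|<\varepsilon\}\times\R^7$ and a closed 2-form $F$ with $\Ff^1(F)=0$, such that $\Pf(F)\neq1$ for $t<0$ and $\Ff^2(F)\neq0$ for $t>0$.
\begin{enumerate}
\item $\Phi$ and $F$ are smooth.
\item $\Phi$ is real analytic and $F$ is of class $C^k$, for any given $k\geq1$.
\item $\Phi$ is the standard flat structure and $F$ is of class $C^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. A family of solutions at a point.}
Identify $Z\in\C^3$ with the 1-form $\sum_{j=1}^3({\rm Re}\,Z_j\,e^{2j}+{\rm Im}\,Z_j\,e^{2j+1})$. By \eqref{eq:L2}, the form
\[
c\,e^{01}+e^0\wedge Y+e^1\wedge Z+Y'\wedge Z'+\sum_jc_je^{2j,2j+1}
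\]
lies in $\Lambda^2_{21}$ if and only if
\begin{equation}\label{eq:21}
c+\sum_j\big(c_j+{\rm Im}(\bar Y'_jZ'_j)\big)=0,\qquad Y+\i Z+\overline{Y'\times Z'}=0,
\end{equation}
where $\times$ is the complex bilinear cross product. Set
\[
\begin{gathered}
\Lambda=\diag(\lambda_1,\lambda_2,\lambda_3)=\diag(\tfrac12,-1,\tfrac12),\qquad s=\det\Lambda=-\tfrac14,\\
H=\Lambda^{-1}-s\Lambda^{-2}=\diag(3,-\tfrac34,3).
\end{gathered}
\]
With $p_j={\rm Im}(\bar Y_jZ_j)$, consider
\[
F=\Big(\rho+\sum_j\frac{p_j}{\lambda_j}\Big)e^{01}+e^0\wedge Y+e^1\wedge Z+\sum_j\lambda_je^{2j,2j+1}.
\]
Then $F=\rho\,e^{01}+\sum\lambda_j\tilde e^{2j}\wedge\tilde e^{2j+1}$ in the coframe $e^0,e^1,\tilde e^2,\dots,\tilde e^7$ dual to the frame $e_0+\i\Lambda^{-1}Y$, $e_1+\i\Lambda^{-1}Z$, $e_2,\dots,e_7$. This frame has determinant one, so $\Pf(F)=s\rho$ and
\[
\frac16*F^3=s\,(e^0+\i\Lambda^{-1}Y)\wedge(e^1+\i\Lambda^{-1}Z)+s\rho\sum_j\lambda_j^{-1}e^{2j,2j+1}.
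\]
By \eqref{eq:21}, the equation $\Ff^1(F)=0$ becomes
\begin{equation}\label{eq:red}
\tfrac74\rho+\tfrac14+\sum_jH_{jj}p_j=0,\qquad H(Y+\i Z)+\overline{Y\times Z}=0.
\end{equation}
We define $\rho$ by the first equation. Let $N=\diag(1,2,-3)$. For $x\in\R$ and $u,\kappa\in\R^3$, take
\[
Z=e^{\i xN}u,\qquad Y=-\i\,e^{\i xN}(u-\kappa).
\]
Since $N$ is traceless, the second equation of \eqref{eq:red} reads
\begin{equation}\label{eq:kappa}
H\kappa=\kappa\times u.
\end{equation}
When it holds, we have $\la H\kappa,u\ra=0$, and hence
\[
7(\Pf(F)-1)=q(u):=\det H+\la Hu,u\ra.
\]
If $\kappa=0$, then $F$ is dDT: this follows from Lemma \ref{lem:Pf} when $q(u)\neq0$, and by continuity in general. If $\kappa\neq0$, then $F$ differs from this dDT form by a nonzero form divisible by $e^0$. So $\Ff^2(F)\neq0$ by Lemma \ref{lem:tangent} (2).

\medskip\noindent\emph{Step 2. A base point.}
The linear map $\kappa\mapsto H\kappa-\kappa\times u$ has determinant $q(u)$. Let $\kappa_0(u)$ be the second column of its adjugate matrix. Its second entry is $9+u_2^2>0$, and it spans the solutions of \eqref{eq:kappa} when $q(u)=0$. Choose $u^0$ with
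\[
\big(H_{jj}(u^0_j)^2\big)_{j=1,2,3}=\frac{\det H}{10}\,(-15,6,-1).
\]
Then $q(e^{tN}u^0)=\frac{\det H}{10}(10-15e^{2t}+6e^{4t}-e^{-6t})$ vanishes to order exactly three at $t=0$.

The vectors $\kappa_0(u^0)$ and $\kappa_0(-u^0)$ are independent, since $H$ is invertible. They are orthogonal to $Hu^0$, while $\la Hu^0,u^0\ra\neq0$. So together with $u^0$ they form a basis. The nonzero vector $NHu^0$ is orthogonal to $u^0$, so it is not orthogonal to both $\kappa_0(\pm u^0)$. Replacing $u^0$ by $-u^0$ if necessary, we may assume that
\begin{equation}\label{eq:trans}
\la Hu^0,N\kappa_0(u^0)\ra\neq0.
\end{equation}

\medskip\noindent\emph{Step 3. Closed forms.}
Use coordinates $(t,x,z)\in\R\times\R\times\C^3$. Given a curve $b(t)\in\R^3$, let $\Phi$ be the structure that is standard in the coframe
\[
e^0=dt,\qquad e^1=dx,\qquad e^{2j}+\i e^{2j+1}=dz^j-\i\lambda_j^{-1}\big(e^{\i xN}b(t)\big)_j\,dx.
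\]
Let $u$ and $\kappa$ depend on $t$. Identifying $\C^3$ with 1-forms by means of the $dz^j$, we have
\[
F=\tilde\rho(t,x)\,dt\wedge dx+dt\wedge Y+dx\wedge\big(Z+e^{\i xN}b\big)+\frac{\i}2\sum_j\lambda_jdz^j\wedge d\bar z^j
\]
for some function $\tilde\rho$. So $F$ is closed if and only if
\begin{equation}\label{eq:ODE}
\dot u+\dot b=N(u-\kappa).
\end{equation}
It remains to solve \eqref{eq:kappa} and \eqref{eq:ODE} with $q(u)\neq0$ for $t<0$ and $\kappa\neq0$ for $t>0$.

For (1), let $\chi$ be smooth, zero for $t\le0$ and positive for $t>0$. Take $u=(1+\chi(-t))u^0$ and $\kappa=\chi(t)\kappa_0(u^0)$, and define $b$ by \eqref{eq:ODE}.

For (2), take $u^-=(1+t^{k+2})u^0$ and define $b$ by $\dot b=Nu^--\dot u^-$. For (3), take $u^-=e^{tN}u^0$, $b=0$ and $k=1$. In both cases $b$ is analytic, $(u^-,0)$ solves \eqref{eq:ODE}, and $q(u^-)$ vanishes to order exactly $k+2$ at $t=0$. By \eqref{eq:trans}, the function
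\[
\kappa(t,u)=\frac{\la Hu,Nu-\dot b(t)\ra}{\la Hu,N\kappa_0(u)\ra}\,\kappa_0(u)
\]
is analytic near $(0,u^0)$. Let $u^+$ solve \eqref{eq:ODE} with $\kappa=\kappa(t,u)$ and $u^+(0)=u^0$. Then $\la Hu^+,\dot u^+\ra=0$, so $q(u^+)\equiv0$ and \eqref{eq:kappa} holds.

Along $u^-$, the numerator above is $\frac12\frac d{dt}q(u^-)$, so $\kappa(t,u^-)$ vanishes to order exactly $k+1$. By Gr\"onwall's inequality, $u^+-u^-=O(t^{k+2})$. Hence $\kappa(t,u^+)$ also vanishes to order exactly $k+1$. We take $(u,\kappa)=(u^-,0)$ for $t\le0$ and $(u,\kappa)=(u^+,\kappa(t,u^+))$ for $t\geq0$. This pair is of class $C^k$ and has the required properties for small $|t|$.
\end{proof}

\appendix
\section{Notation}\label{app:notation}

The table lists the notation used in more than one section.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Notation & Meaning\\ \hline\hline
$i(\,\cdot\,)$ & Interior product\\
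$\Lambda^k_\ell$, $\pi^k_\ell$ & Irreducible summand of rank $\ell$ in $\Lambda^k$, and the projection to it\\
$F^\sharp$ & The endomorphism with $\la F^\sharp u,v\ra=F(u,v)$\\
$\Ff^1(F)$, $\Ff^2(F)$ & $\pi^2_7(F-*F^3/6)$ and $\pi^4_7(F^2)$\\
$\Pf(F)$ & $*F^4/24$\\
$C$, $\gamma$ & The Cayley transform of $F^\sharp$, and its lift \eqref{eq:gamma}\\
$\SSS$, $\eta$, $\SSS_\pm$ & Half-spinors, the invariant unit spinor, and $\ker(\gamma\mp1)$\\
$\Jj$ & Complex structures with K\"ahler form in $\Lambda^2_7$\\
$\Kk$ & The span of the forms $\Theta_i=\tau_i+\om_i$\\
\hline
\end{tabular}
\end{center}

\end{document}
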